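# Asymptotic optimality of Whittle's index policy is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whittle conjectured in 1988 that his index policy for restless bandits is asymptotically optimal as the number of arms grows. Weber and Weiss showed that this can fail, and that it holds if the fluid limit has a global attractor. No general test has been found for either property. We prove that, in discrete time, none exists. This holds for a fixed number of states, uniformly positive transition probabilities and distinct indices. We also prove that stability is undecidable, in a fixed dimension, for continuous maps consisting of two linear pieces.

## 1. Introduction

### The problem

A *bandit* consists of $d$ states, stochastic matrices $P^0,P^1$, reward vectors $r^0,r^1$ and a fraction $\alpha\in(0,1)$, all rational. There are $N$ identical arms, with $\alpha N$ an integer. In each time slot exactly $\alpha N$ arms are active (action 1) and the rest are passive (action 0). An arm in state $s$ with action $a$ earns $r^a_s$ and moves independently according to $P^a$.

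Consider the average-reward problem for one arm with a subsidy $\nu$ for being passive. The bandit is *indexable with distinct indices* if there are distinct numbers $\nu_s$ such that, in state $s$, the active action is strictly better for $\nu<\nu_s$ and strictly worse for $\nu>\nu_s$. Whittle's policy [1] activates the arms with the highest indices.

Let $\mathrm{gap}_N$ be the optimal long-run reward per arm minus that of Whittle's policy. The policy is *asymptotically optimal* if $\mathrm{gap}_N\to0$.

Let $X_t$ be the empirical state distribution under the policy. Then $\mathbb E[X_{t+1}\mid X_t]=\Phi(X_t)$ for a continuous piecewise affine *fluid map* $\Phi$ on the simplex. The *global attractor property* (GAP) says that all orbits of $\Phi$ converge to one fixed point $x^*$. Its uniform version is UGAP. The point $x^*$ is *nonsingular* if $\alpha$ is not a partial sum of its coordinates taken in index order.

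### Previously known results

**Restless bandits.** Weber and Weiss [2] proved, in continuous time, that GAP implies asymptotic optimality, and gave a counterexample to the general conjecture. Verloop [3] extended the positive result to other priority policies.

For our model, Gast, Gaujal and Yan [4] proved that UGAP and nonsingularity give an exponentially small gap. They note the lack of a general method for checking UGAP, and test it from random initial points. Recent work [5, 6] avoids the hypothesis by designing different policies. The PSPACE-hardness theorem of Papadimitriou and Tsitsiklis [7] concerns a different, decidable problem: the optimal control of a given finite system.

**Stability.** Blondel and Tsitsiklis [8] proved that stability is NP-hard for two linear systems separated by a hyperplane. Undecidability is known for:

- saturated linear systems and general continuous piecewise affine maps [9];
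- feedback by ReLU networks [10];
- linear model predictive control [11];
- the flow $\dot x=-x+[Ax]_+$ [12].

These classes allow many independent nonlinearities, so the results do not transfer to $\Phi$. Its only nonlinearity is a single budget cutoff, and its coefficients are probabilities. To my knowledge, decidability was open for asymptotic optimality, for GAP, and for stability with two linear pieces.

### New results

Fix a universal machine $U$ for which the sets of accepted and rejected binary words are recursively inseparable. This means that no decidable set contains the first and avoids the second. The existence of such a machine is classical.

**Theorem 1.** There are absolute constants $d$ and $\gamma>0$ and an algorithm that maps each word $w$ to a bandit with the following properties. It has $d$ states, rewards in $[0,1]$ and all transition probabilities at least $\gamma$. It is indexable with distinct indices. Moreover:

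- (a) If $U$ accepts $w$, then some iterate of $\Phi$ is constant, so UGAP holds, and $\mathrm{gap}_N=O(N^{-1/2})$.
- (b) If $U$ rejects $w$, then $\lim_N\mathrm{gap}_N$ exists and is at least $\gamma$.

Consequently, **asymptotic optimality of Whittle's policy is undecidable**. The limiting gap cannot be computed to within $\gamma/3$. No decidable condition is both implied by UGAP and sufficient for asymptotic optimality. In each case an algorithm would separate the accepted words from the rejected ones.

**Theorem 2.** GAP and UGAP are undecidable for a fixed number of states. This holds even for bandits with positive transition probabilities and distinct indices whose fixed point is nonsingular and locally exponentially stable.

**Theorem 3.** For an absolute constant $m$, one can compute from $w$ rationals $h_1,\dots,h_m$ such that the recurrence
$$y_t=\max\{0,\ h_1y_{t-1}+\dots+h_my_{t-m}\}$$
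behaves as follows. If $U$ accepts $w$, all solutions vanish after a common finite time. If $U$ rejects $w$, some solution is unbounded. Hence global asymptotic stability is undecidable for continuous maps of $\mathbb R^m$ with two linear pieces.

### Method and credit

The starting point is the method of Kriouile, Assaad and Larrañaga [13]. For a queueing model, they derive indices from the Lagrangian relaxation and write the fluid dynamics near equilibrium as an explicit linear system. All but at most one of its eigenvalues are zero. They then transfer its stability to the $N$-user system. Their global result needs an assumption that they check by simulation.

We run this reduction backwards. We design an arm whose passive dynamics has only zero eigenvalues besides 1, and whose budget cutoff implements a prescribed scalar recurrence. The main new step is Section 4, which makes one time-invariant recurrence with small coefficients simulate a network *from every initial condition*.

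Several other ideas are borrowed:

- Section 2 adapts Hooper's recursive technique [14]; see also [15].
- Coding stacks by real numbers is standard [16], and the error amplifier in Section 3 is in the spirit of [9].
- Multiplexing a network through one neuron, with externally modulated weights, appears in [17].
- Section 6 uses a standard small-noise change of measure.

All these steps are proved below.

**Conventions.** Write $u_+=\max(u,0)$ and $\operatorname{sat}(u)=\min(u_+,1)$. Scalar operations act on vectors coordinatewise. A map is *nilpotent* if some iterate is constant. Auxiliary notation is local to each section.

## 2. A stack machine with no infinite runs

Take $U$ to be a deterministic machine with two stacks, initially $w\#$ and $\#$, with tops written on the left. It never pops the markers $\#$, and its initial state is not halting.

We build a machine $M_w$ with six stacks $X_0,X_1,U_1,U_2,\mathrm{Log},\Theta$. Each holds an infinite word over a fixed finite alphabet containing $0$ and $\#$. The finite control stores a program position, a state $q$ of $U$, and a bit $p$. There are also two terminal states, ACC and REJ.

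Write $X=X_p$ and $Y=X_{1-p}$. For a stack $Z$, let $[Z]\in\{0,1,\dots,\infty\}$ be its number of leading zeros. The program is:

1. Save $q$ on Log and set $q$ to the initial state of $U$. Push $w\#$ on $U_1$, and push $\#$ on $U_2$ and on $Y$.
2. While $X$ has top $0$: **call**; move a $0$ from $X$ to $Y$; perform one step of $U$ on $(q,U_1,U_2)$, recording on Log how to undo it. If $U$ accepts or rejects, stop in ACC or REJ.
3. While $Y$ has top $0$: move a $0$ from $Y$ to $X$; undo one step of $U$, popping its record; **call**.
4. Pop $Y$ and $U_2$. Push $0^{|w|+1}\#$ on $\Theta$. While $\Theta$ has top $0$, pop both $\Theta$ and $U_1$. Pop $\Theta$, restore $q$ by popping Log, and **return**.

A *call* pushes its return address on Log, flips $p$, and goes to line 1. Its *argument* is the caller's $[Y]$, which is the callee's $[X]$. A *return* pops the address, flips $p$, checks that $X$ has top $0$, and resumes at that address.

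The machine gets stuck if a check fails or an instruction cannot be executed. It also gets stuck if $[\Theta]>|w|+1$ at the loop in line 4, so that loop always ends.

The *start configuration* is at line 1 with all stacks equal to $0^\infty$.

**Lemma 4.** Suppose $U$ halts on $w$. From the start configuration, $M_w$ stops with the verdict of $U$. No configuration of $M_w$ has an infinite run.

*Proof.* Let $U$ halt after $n\ge1$ steps. Enter line 1 in any configuration, with $[X]=k$.

If $k<n$, the machine reaches its return with all stacks, $q$ and $p$ restored. This follows by induction on $k$. Its calls have arguments $0,\dots,k-1,k-1,\dots,0$, each is made while $X$ has top $0$, and lines 3 and 4 undo lines 2 and 1.

If $k\ge n$, the first $n$ calls return. The machine therefore completes $n$ steps of a fresh copy of $U$ and stops with its verdict. This proves the first claim.

Now suppose there is an infinite run. Every call made during it must have argument less than $n$, and so returns with everything restored. Regard these calls as null instructions.

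Loop 2 cannot last forever, because the arguments of its calls increase. Loop 3 cannot last forever, because they are finite and decrease. So the run makes infinitely many further returns, using addresses that were on Log initially.

Let $k_i$ be $[Y]$ just after the $i$th such return. The check gives $[X]\ge1$. Lines 2 and 3 preserve $[X]+[Y]$ and end with $[Y]=0$. The next return exchanges $X$ and $Y$, so $k_{i+1}\ge k_i+1$. Eventually $k_i\ge n+1$. The next call then has argument at least $n$, a contradiction. ∎

## 3. From the machine to a network

An *activation* is a continuous function $\psi$ with $0\le\psi(u)\le u_+$. We use $u_+$, $\operatorname{sat}(u)$ and $\operatorname{sat}(u-1)$.

A *network* is a cyclic list of rational matrices $W_1,\dots,W_L$ of compatible sizes. Its orbits are the sequences $u_k=\psi(W_ku_{k-1})$ with $u_0\ge0$, where matrix indices are taken modulo $L$. The coordinates of the $L$ layers are *neurons*. The *round map* is $u_0\mapsto u_L$. A network is *admissible* if $L\ge5$ and some $W_k$ is entrywise nonnegative.

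Let a continuous map have a distinguished fixed point $o$. A *trap* is a periodic orbit $\Gamma$, not containing $o$, such that:

- **(T1)** Every orbit reaches $o$ or $\Gamma$ in finite time.
- **(T2)** Each point of $\Gamma$ has a neighbourhood on which some iterate is constant.
- **(T3)** There are points arbitrarily close to $o$ whose orbits reach $\Gamma$.

**Lemma 5.** One can compute admissible networks $\mathcal N_w$ and $\mathcal N'_w$ with the following properties. Their layer sizes, and a bound on their weights, do not depend on $w$.

- (a) If $U$ accepts $w$, the round map of $\mathcal N_w$ is nilpotent for $u_+$ and for $\operatorname{sat}$.
- (b) If $U$ rejects $w$, it has an unbounded orbit for $u_+$. For $\operatorname{sat}$ it has a trap in the unit cube, with $o=0$, along which a designated neuron $\kappa$ equals 1 in every round.
- (c) For $\operatorname{sat}(u-1)$, the round map of $\mathcal N'_w$ is nilpotent if $U$ accepts $w$. It has a nonzero periodic orbit if $U$ rejects $w$.

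*Proof.* **Coding.** Let the alphabet be $\{0,\dots,b/2-1\}$, with $b$ even. Code a stack $a_1a_2\dots$ by $\sum_i2a_ib^{-i}$. A stack with top $a$ has its code in $I_a=[2a/b,(2a+1)/b]$. Pushing and popping $a$ are the maps $s\mapsto(s+2a)/b$ and $s\mapsto bs-2a$.

Decode an arbitrary $s\in[0,1]$ as follows. If $s\in I_a$, output $a$ and continue with $bs-2a$. If $s$ lies in no $I_a$, output $\#^\infty$. Decoding commutes with pushing, and with popping $a$ on $I_a$.

Code the control state by a number $z$. Use $z=1$ for REJ and distinct rationals in $[0,1/4]$ for the other states, with $0$ for the start. Configurations become points $\xi=(z,s_1,\dots,s_6)\in[0,1]^7$. The start is $\xi=0$.

Each control state and tuple of top symbols that permits a move defines a box $Q=\{z\}\times\prod_iI_{a_i}$. On $Q$ the move is an affine map $A_Q$.

For the loop in line 4, replace the interval $I_0$ of $\Theta$ by $[2b^{-|w|-2},1/b]$. This enforces the guard. Indeed, a number that decodes to $i$ leading zeros is at most $b^{-i}$, while a true code with exactly $i$ leading zeros is at least $2b^{-i-1}$.

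Let $d_Q$ be the $\ell^1$ distance to $Q$. Choose $C$, independent of $w$, so that the boxes are at distance at least $1/C$ from each other and from all points with control ACC. Put
$$\varphi(\xi)=\max_Q\big(\operatorname{sat}(A_Q\xi)-Cd_Q(\xi)\big)_+,\qquad \operatorname{err}(\xi)=C\min_Qd_Q(\xi).$$
Then $\varphi=A_Q$ on $Q$. The error vanishes exactly on the boxes and is at least 1 at ACC.

**Errors and amplitude.** Add a coordinate $e\in[0,1]$. Define $f(\xi,e)=(\xi',e')$ and $\lambda(\xi,e)$ by
$$\xi'=\min\{\varphi(\xi),\operatorname{sat}(2-4z)\},\qquad e'=\min\{2e+\operatorname{err}(\xi),\operatorname{sat}(3-4z)\},$$
$$\lambda=\min\{1+\operatorname{sat}(4z-3),\ 4(1-e)\}.$$

Fix $\bar c\in(0,\infty]$. On $K=\{(c,x):0\le c\le\bar c,\ x\in[0,c]^8\}$, define $F(0)=0$ and otherwise $F(c,x)=(c',x')$, where
$$c'=\min\{c\lambda(x/c),\bar c\},\qquad x'=\min\{cf(x/c),c'\}.$$
Call $x/c=(\xi,e)$ the *shape*. There are three cases.

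1. If $z\le1/2$ and $e\le3/4$, then $c'=c$ and the shape moves by $f$.
2. If $z\le1/2$ and $e>3/4$, the next state is zero or has shape with $e=1$. Since $e=1$ gives $\lambda=0$, the orbit vanishes within two steps.
3. If $z>1/2$, the next state is zero or has $\xi=0$. If $z\ge3/4$, then $x'=0$.

Suppose $U$ halts on $w$. An $f$-orbit that stayed in the closed region of case 1 would satisfy $e_{t+1}=2e_t+\operatorname{err}(\xi_t)\le3/4$ forever. All its errors would be zero, so it would decode to an infinite run, contrary to Lemma 4. By compactness, all $f$-orbits leave this region within a common time.

Hence, within bounded time, every $F$-orbit vanishes or reaches $\xi=0$. From $\xi=0$ it follows the true run from the start configuration, unless case 2 kills it first.

If $U$ accepts, this run reaches ACC, where $\operatorname{err}\ge1$, and the orbit vanishes within two more steps. So $F$ is nilpotent.

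If $U$ rejects, the run reaches $z=1$, and the next state has the form $(c,0)$. From such a state with $c>0$, the coordinate $e$ stays zero, and one pass through the run leads to $(\min\{2c,\bar c\},0)$.

For $\bar c=\infty$ this gives an unbounded orbit. For finite $\bar c$, the orbit of $(\bar c,0)$ is periodic and satisfies (T1) and (T3). It satisfies (T2) because $F\equiv(\bar c,0)$ near its REJ point, where $z>3/4$ and $c\lambda>\bar c$.

**The network $\mathcal N_w$.** The functions $\tilde c=c\lambda(x/c)$ and $\tilde x=cf(x/c)$ are built from linear forms in $(c,x)$ by maxima, minima and linear combinations: replace each constant term by that multiple of $c$. The identities $\max(u,v)=u+(v-u)_+$ and $u=u_+-(-u)_+$ turn these expressions into layers with activation $u_+$ and no biases.

The word $w$ enters only through a fixed number of coefficients in $[0,1]$, coming from two pushes and the guard. So the layer sizes and a weight bound are independent of $w$.

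Choose an integer $B\ge1$, independent of $w$, that bounds all neuron inputs in these layers when $(c,x)\in[0,1]^9$. Append the three layers
$$\big(\kappa=\psi(B\tilde c),\ \psi(\tilde x)\big),\qquad \big(c'=\psi(\kappa/B),\ r=\psi(\kappa/B-\tilde x)\big),\qquad \big(\psi(c'),\ \psi(c'-r)\big),$$
and then identity layers to make the network admissible.

For $u_+$ take $\bar c=\infty$, and for $\operatorname{sat}$ take $\bar c=1/B$. In both cases one round sends every input into $K$. On $K$ the round map equals $F$, since saturation can affect only $\kappa$. On the trap, $\tilde c\ge1/B$, so $\kappa=1$. This proves (a) and (b).

**The network $\mathcal N'_w$.** Add a neuron $\omega_k$ to each layer, and add $\omega_{k-1}$ to the input of each old neuron in layer $k$. Give $\omega_k$ the input $2\omega_{k-1}$, except in the layer following $\kappa$, where its input is $\omega_{k-1}+\kappa$. This network is admissible.

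Use the activation $\operatorname{sat}(u-1)$. After one layer all values lie in $[0,1]$, and from then on $\omega_k$ is nonincreasing. While $\omega_k=1$, the old neurons run $\mathcal N_w$ with activation $\operatorname{sat}$. So in the rejecting case the periodic orbit persists, with $\omega\equiv1$.

In the accepting case $\omega$ cannot remain 1, because $\kappa$ would vanish. Once $\omega<1$, the number $1-\omega$ doubles in all but one layer of each round, until $\omega=0$. The next identity layer then sets every neuron to zero.

Thus every orbit reaches zero. The round map also vanishes near zero, so compactness of the cube gives nilpotency. ∎

## 4. One neuron suffices

Consider the recurrence
$$y_t=\psi(v_t),\qquad v_t=\sum_{j=1}^mh_jy_{t-j}\quad(t\ge0),\tag{1}$$
and its state map $S(y_1,\dots,y_m)=(\psi(\sum_jh_jy_j),y_1,\dots,y_{m-1})$.

**Proposition 6.** Let an admissible network have weights bounded in absolute value by an integer $A\ge1$. One can compute $T$ and $m=8T$, depending only on $A$ and the layer sizes, and rationals $h_j$ with
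$$|h_j|\le\tfrac14,\qquad\sum_jh_j\le-1,\tag{2}$$
such that the following hold for every activation.

- (a) If the round map is nilpotent, so is $S$.
- (b) If the round map has an unbounded orbit, or a nonzero periodic orbit, so does $S$.
- (c) Let $\psi=\operatorname{sat}$. If the round map has a trap along which a fixed neuron is always 1, then $S$ has a trap in $[0,1]^m$ along which $y_t$ has average at least $1/T$.

The idea is to schedule the neurons at times with distinct pairwise differences, and to make every other time difference inhibitory. Every solution is then forced to adopt the schedule or its mirror image.

### Construction

The mirror image will run the transposed network $u_{k-1}=\psi(W_k^\top u_k)$, so we first disable that network. Choose $W_k\ge0$. Replace it by $\binom{W_k}{-W_k}$, and replace $W_{k+1}$ by $(W_{k+1}\ \ W_{k+1})$.

In the forward direction the added neurons output zero. So after one round, the orbits are the original ones padded with zeros. In the transposed direction the doubled layer takes a value $(u,u)$, and the next layer is $\psi(W_k^\top u-W_k^\top u)=0$. So all transposed orbits vanish within two rounds.

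Let the modified network have $n$ neurons, and put
$$K=(1+A)^{4n},\qquad R=16AK,\qquad\varepsilon=A/R=1/(16K).$$
Give each neuron $R$ *slots*. Number the slots $a=1,\dots,nR$ in layer order, with the slots of each neuron consecutive. Put
$$p_a=10^a,\qquad T=10^{nR+1},\qquad m=8T,\qquad\Pi=\{p_a\}\subset\mathbb Z_T.$$

Two times, or residues, are *compatible* if their difference lies in $\Pi-\Pi$ modulo $T$. An *edge lag* is an integer $0<j<T$ with $j\equiv p_a-p_b$, where the layer of $a$ immediately follows that of $b$ cyclically. This representation is unique by (3) below.

For such a lag, let $h_j$ be $1/R$ times the weight from the neuron of $b$ to the neuron of $a$. Let $h_j=-1/4$ for each $j\le m$ that is incompatible with $0$. Let all other $h_j$ be zero.

There are at most $(nR)^2$ edge lags, each with $|h_j|\le\varepsilon$. There are at least $T-(nR)^2$ incompatible lags. So (2) holds.

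### Geometry of the schedule

For integers $c_a$,
$$\sum_ac_ap_a\equiv0\pmod T\quad\text{and}\quad\sum_a|c_a|\le8\quad\Longrightarrow\quad\text{all }c_a=0.\tag{3}$$
Indeed, the sum has absolute value less than $T$, so it is zero. Its first nonzero coefficient would then be divisible by 10.

A *frame* is a set $\tau+\Pi$ or $\tau-\Pi$. We identify sets of residues with the corresponding sets of times.

**(G1)** *At most four residues are compatible with both of two incompatible residues $s,t$.*

Such a residue $r$ gives $t-r=p_a-p_b$ and $r-s=p_{a'}-p_{b'}$. No terms cancel in the sum, since $s,t$ are incompatible. By (3), $t-s$ determines the multisets $\{a,a'\}$ and $\{b,b'\}$. This leaves at most four choices for $r-s$.

**(G2)** *A pairwise compatible set lies in a frame. Three distinct residues lie in at most one frame.*

Translate the set so that it contains $0$. By (3), each other element is $p_a-p_b$ for a unique pair $(a,b)$ with $a\ne b$. Two such pairs are compatible only if they agree in a coordinate. Pairs that pairwise agree in a coordinate all have the same $a$ or all have the same $b$. So the set lies in $p_a-\Pi$ or $\Pi-p_b$. These are all the frames through $0$, and two distinct pairs belong to at most one of them.

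**(G3)** *A residue outside $\Pi$ is compatible with at most two elements of $\Pi$.*

This follows from (G2).

**(G4)** *A sum of $k$ edge lags, with $1\le k\le4$, is nonzero modulo $T$.*

Otherwise (3) makes the multisets of source and target slots equal. Summing their layer numbers gives $k\equiv0\pmod L$, although $L\ge5$.

### A mass estimate

For a nonnegative sequence, write $y(J)=\sum_{s\in J}y_s$. Let $E_t$ be the sum of $y_{t-j}$ over edge lags $j$. Let $I_t$ be the mass at times in $[t-m,t)$ that are incompatible with $t$. Then
$$v_t\le\varepsilon E_t-I_t/4.\tag{4}$$
In particular, (1) implies $y_t\le\varepsilon E_t$.

**Lemma 7.** Suppose $y\ge0$ and $y_s\le\varepsilon E_s$ for all $s\in[t-4T,t)$. Let $Z$ be a union of at most four residue classes, and put $O=y([t-5T,t)\setminus Z)$. Then
$$y([t-T,t)\cap Z)\le O,\qquad y([t-T,t))\le2O.$$

*Proof.* Take $s\in[t-T,t)\cap Z$. The terms of $E_s$ outside $Z$ total at most $O$, and at most four terms lie in $Z$. Expand those terms in the same way.

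By (G4), a chain of times linked by edge lags cannot have five consecutive members in $Z$. So the expansion ends after four levels and stays in the stated time range. It gives
$$y_s\le\varepsilon O\,\big(1+4\varepsilon+(4\varepsilon)^2+(4\varepsilon)^3\big)\le2\varepsilon O.$$
There are at most four such $s$, and $8\varepsilon\le1$. The second inequality follows from the first. ∎

### Every solution synchronizes

Take a solution of (1). By discarding $m$ steps, we may assume that its initial values are nonnegative. Say that $t$ *fires* if $y_t>0$.

**Step 1. Firing times $s,t$ with $4T\le s<t\le s+3T$ are compatible.**

Take a counterexample with $t-s$ minimal. Put $\mu=y([s-T,s))$, which is positive because $s$ fires. By minimality and (G2), the firing times in $[s,t)$ lie in one frame.

Split this frame into blocks of $R$ successive frame times, each consisting of the slots of one neuron. The interval $[s,t)$ meets at most $4n$ blocks. By (3), no edge lag joins two times of the same block.

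So the mass that a block contributes to $[s,t)$ is at most $R\varepsilon=A$ times the mass accumulated before it, counted from $s-T$. Therefore
$$y([s-T,t))\le(1+A)^{4n}\mu=K\mu.$$
It follows that $E_s,E_t\le K\mu$. Both times fire, so (4) gives $I_s,I_t<4\varepsilon K\mu$.

Let $Z$ consist of the times compatible with both $s$ and $t$. By (G1), it has at most four residue classes. Every time in $[s-5T,s)\setminus Z$ is counted in $I_s$ or $I_t$, because $m=8T$. Lemma 7 at time $s$ gives
$$\mu\le2(I_s+I_t)<16\varepsilon K\mu=\mu,$$
a contradiction.

**Step 2. All firing times from $6T$ on lie in one frame.**

Each firing time has a firing predecessor at an edge lag. So a firing time $t\ge6T$ begins a backward chain of three firing times in $(t-2T,t]$. By (G4), Step 1 and (G2), they determine a unique frame $C(t)$.

Every firing time in $(t-2T,t+T)$ is compatible with all three, and hence lies in $C(t)$. The next firing time $t'$, if there is one, is less than $t+T$. Its own chain lies in that interval, so $C(t')=C(t)$.

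**Step 3. A solution supported on a frame runs the network.**

Suppose the last $m$ values are supported on $\tau+\Pi$. A frame time with slot $a$ then receives no contribution from incompatible lags. By (3), its input is exactly the sum over the slots of the preceding layer, at their latest occurrence, with the network weights divided by $R$.

All slots of a neuron therefore receive the same input. After one layer, the values follow $u_k=\psi(W_ku_{k-1})$.

On $\tau-\Pi$ the layers occur in reverse order. The lag from slot $a$ to slot $b$ is now $p_a-p_b$ modulo $T$. The same argument gives the transposed network, whose orbits vanish.

Define the *encoding* of a network orbit as follows. Let $y_{iT+p_a}$ be the value, in round $i\ge0$, of the neuron of slot $a$. Let $y$ be zero at all other times. Steps 1–3 show:

> **(E1)** From time $20T$ on, every solution with nonnegative initial values is a time shift of the encoding of an orbit, possibly the zero orbit.

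**Step 4. Encodings are solutions.**

An encoding satisfies (1) at all times $t\ge T$ in $\Pi$, by the computation in Step 3. Hence $y_t\le\varepsilon E_t$ for all $t\ge T$.

Let $t\ge5T$ lie outside $\Pi$, and let $Z$ be the part of $\Pi$ compatible with $t$. By (G3), Lemma 7 applies, and gives $E_t\le O\le I_t$. Then (4) yields
$$v_t\le-O/8\le-\tfrac1{16}\,y([t-T,t))\le0.\tag{5}$$
So (1) holds at these times too. We have shown:

> **(E2)** Every encoding satisfies (1) from time $m$ on.

### Proof of Proposition 6

Part (a) follows from (E1), and part (b) from (E2).

For (c), let $y^\circ$ be the periodic solution that encodes the trap. It takes the value 1 in every interval of length $T$, so its average is at least $1/T$. Property (T1) follows from (E1). Property (T3) follows from (E2), because a small initial network vector gives small values $y_0,\dots,y_{m-1}$.

For (T2), inequality (5) gives $v^\circ_t\le-1/16$ outside the frame. Fix a long finite horizon. By continuity, a solution that starts sufficiently close to $y^\circ$ stays close, and is exactly zero outside the frame, throughout the horizon.

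By Step 3, after $20T$ steps this solution encodes a network orbit that is close to the trap and in phase with it. By (T2) for the network, it equals $y^\circ$ after a bounded number of further rounds. Choose the horizon to extend $m$ steps beyond that time. The two states of $S$ then coincide. ∎

Lemma 5(a,b) and Proposition 6(a,b), with $\psi(u)=u_+$, prove **Theorem 3**.

## 5. From the recurrence to a bandit

Let $h$ satisfy (2), and let $\theta\in\{0,1\}$. We realize the map $S$ on $[0,1]^m$ for the activation $\operatorname{sat}(u-\theta)$.

### The arm

The states are $\star$ and $(j,\pm)$ for $0\le j\le m$, so $d=2m+3$. Call $j$ the *level*. Put
$$\rho=1-\frac1{2m},\qquad\beta=\frac{1-\rho}{d},\qquad q_0=\frac12,\qquad q_j=\frac12-h_j\rho^{-j}\quad(j\ge1).$$
Since $\rho^m\ge1/2$, each $q_j$ lies in $[0,1]$. Let $\eta_j$ be the distribution with mass $q_j$ at $(j,+)$ and mass $1-q_j$ at $(j,-)$.

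With probability $1-\rho$, the arm jumps to a uniformly random state. Otherwise its next state has law:

- $\eta_1$, if it is active in $\star$;
- $\eta_{j+1}$, if it is at level $j$ with $1\le j<m$;
- $\eta_0$, in all other cases.

All transition probabilities are at least $\beta$. Every transition into $\star$ has probability exactly $\beta$.

The action affects the transition only in $\star$. Write $P=P^0$ and $\Delta=P^1(\star,\cdot)-P^0(\star,\cdot)$. Directly from the definition,
$$\Delta P^{j-1}=\rho^j(\eta_j-\eta_0)\quad(1\le j\le m),\qquad\Delta P^m=0.\tag{6}$$
Without uniform jumps, a passive arm has law $\eta_0$ after $m$ steps, whatever its initial state. Hence all rows of $P^m$ equal one distribution $x^*$.

Let $H(x)$ be the total mass of the $+$ states, and set
$$\alpha=H(x^*)-\theta\beta\in(0,1-\beta].$$

### Indexability

Set $r^0=0$ and $r^1=r$, where
$$r_{(j,+)}=j+1,\qquad r_{(j,-)}=j-m-1.$$
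The reward $r_\star$ is chosen below.

By positivity, the Bellman equation with subsidy $\nu$ has a solution $(g,V)$, with $V$ unique up to a constant. It reads
$$g+V=\nu+PV+a_+,\qquad a_s=r_s-\nu+\mathbf 1_{\{s=\star\}}\Delta V,$$
where $a_s$ is the advantage of the active action. So each state $s\ne\star$ has index $r_s$.

Iterate the equation and use (6). Since $\Delta$ annihilates constants and the $\eta_j$ put no mass on $\star$, we get
$$\Delta V=D(\nu):=\sum_{j=1}^m\rho^j(\eta_j-\eta_0)\cdot(r-\nu)_+ .$$
This function is continuous and piecewise linear, and does not depend on $r_\star$. Its slope is $-\sum_j\rho^j(\eta_j-\eta_0)(G_\nu)$, where $G_\nu=\{s\ne\star:r_s>\nu\}$. The slope is never positive:

- For $\nu\ge1$, we have $\eta_0(G_\nu)=0$.
- For $-m-1\le\nu<1$, we have $\eta_0(G_\nu)=1/2$ and $\eta_j(G_\nu)\ge q_j$. The slope is at most $\sum_jh_j<0$.
- For $\nu<-m-1$, the slope is zero.

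Set $r_\star=-D(0)$. Then $a_\star$ is strictly decreasing in $\nu$ and vanishes at $\nu=0$. So the bandit is indexable with distinct indices. Its priority order is the $+$ states, then $\star$, then the $-$ states. All rewards have absolute value at most $m(m+1)$.

### The fluid map

Whittle's policy activates mass $u(x)=\min\{x_\star,(\alpha-H(x))_+\}$ in $\star$. Therefore
$$\Phi(x)=xP+u(x)\Delta.$$
For $y\in[0,1]^m$, define
$$J(y)=x^*+\beta\sum_{j=1}^my_j\rho^j(\eta_j-\eta_0).$$
This is the distribution reached from $x^*$ by activating the masses $\beta y_m,\dots,\beta y_1$ in $\star$ in turn, so it lies in the simplex. The map $J$ is affine and injective, and
$$J(y)_\star=\beta,\qquad\alpha-H(J(y))=\beta\Big(\sum_jh_jy_j-\theta\Big).\tag{7}$$

Equations (6) and (7) give $\Phi\circ J=J\circ S$.

For any $x$, the mass in $\star$ equals $\beta$ from the first step on. Moreover,
$$\Phi^{m+1}(x)=x^*+\sum_{j=1}^mu\big(\Phi^{m+1-j}(x)\big)\,\Delta P^{j-1}.$$
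So $\Phi^{m+1}$ maps the whole simplex into $J([0,1]^m)$.

Consequently, nilpotency, periodic orbits and traps all pass from $S$ to $\Phi$, with fixed point $x^*=J(0)$.

### Proof of Theorem 2

Apply Proposition 6 to $\mathcal N'_w$, and take $\theta=1$.

The lowest-priority $+$ state is $(0,+)$, and its mass in $x^*$ exceeds $\beta$. Hence $\alpha=H(x^*)-\beta$ lies strictly between consecutive partial sums, and $x^*$ is nonsingular. Near $x^*$ we have $\Phi(x)=xP$, so $x^*$ is locally exponentially stable.

If $U$ accepts $w$, then $\Phi$ is nilpotent and UGAP holds. If $U$ rejects $w$, then $\Phi$ has a periodic orbit other than $x^*$, and GAP fails. A decision procedure for either property would separate the two cases. ∎

## 6. The system with N arms: proof of Theorem 1

Apply Proposition 6 to $\mathcal N_w$, and take $\theta=0$. Then $T,m,d,\beta$ are absolute constants.

By positivity, the chain $X_t$ has a unique stationary law $\pi_N$. Arms move independently given their actions, and $\Phi$ is Lipschitz. So variance bounds and Hoeffding's inequality give, for fixed $k$ and $\delta>0$,
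$$\mathbb E\|X_k-\Phi^k(X_0)\|=O(N^{-1/2}),\qquad\mathbb P\big(\|X_k-\Phi^k(X_0)\|>\delta\big)\le Ce^{-cN}.\tag{8}$$
The norm is the maximum norm. The constants, including $c>0$, do not depend on $N$ or $X_0$. The same bounds hold for any priority policy and its fluid map.

### The gap as a Lagrangian loss

Take $(g,V)$ at subsidy $0$. The *loss* of action $a$ in state $s$ is
$$g+V(s)-r^a_s-P^aV(s).$$
It equals $|r_s|\ge1$ for a passive $+$ state or an active $-$ state, and is zero otherwise.

The $V$ terms telescope over time. So under any policy, the long-run reward per arm is $g$ minus the long-run loss per arm. In particular, the optimum is at most $g$.

Consider the priority policy obtained by moving $\star$ to the bottom of the order. Since $\alpha\le1-\beta$, its fluid map never activates $\star$ after the first step. It therefore reaches $x^*$ in $m+1$ steps. At $x^*$ it activates exactly the $+$ states and has no loss. By (8), the optimal reward per arm is $g-O(N^{-1/2})$.

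Let $\ell(x)$ be the loss per arm of Whittle's policy at $x$. This function is Lipschitz, and we have
$$\ell(x^*)=0,\qquad\ell(x)\ge H(x)-\alpha,\qquad\mathrm{gap}_N=\int\ell\,d\pi_N+O(N^{-1/2}).\tag{9}$$

### The accepting case

Here $\Phi^k\equiv x^*$ for some $k$. Applying (8) in stationarity, and then (9), gives $\mathrm{gap}_N=O(N^{-1/2})$.

### The rejecting case

Here $\Phi$ has a trap $\Gamma$. We first show that some neighbourhood of $x^*$ has vanishing stationary probability.

*Leaving the trap is exponentially unlikely.* Fix $x^\circ\in\Gamma$. By (T2), there are a closed ball $B$ around $x^\circ$, relative to the simplex, and a multiple $k$ of the period such that $\Phi^k(B)=\{x^\circ\}$. In particular $x^*\notin B$. By (8), there are $C,c>0$ with
$$\mathbb P(X_k\notin B\mid X_0=x)\le Ce^{-cN}\qquad(x\in B).\tag{10}$$

*Entering it from near $x^*$ is much more likely.* Choose $0<\delta<\beta$ with $\delta/\beta<c$. Choose an open neighbourhood $B^*$ of $x^*$, disjoint from $B$, on which $\|\Phi(x)-x^*\|\le\delta/2$.

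There are a point $x'$ and a multiple $t$ of $k$ such that
$$\|x'-x^*\|\le\delta/2,\qquad\Phi^{t-1}(x')=x^\circ.$$
To see this, use (T3) to choose a point whose orbit reaches $\Gamma$ and stays within $\delta/2$ of $x^*$ for its first $k$ steps. One of these first iterates has the required phase.

Given $X_0=x\in B^*$, modify the first step by adding $x'-\Phi(x)$ to the transition law of every arm. All original probabilities are at least $\beta$. So the modified laws are probability vectors, and are at most $1+\delta/\beta$ times the original ones.

Under the modified law, $X_1$ has mean $x'$ and is concentrated there. By (8), $X_t\in B$ with probability at least $1/2$ for large $N$, uniformly in $x$. Under the true law, therefore,
$$\mathbb P(X_t\in B\mid X_0=x)\ge\tfrac12e^{-N\delta/\beta}\qquad(x\in B^*).\tag{11}$$

*Balance.* In stationarity,
$$\mathbb P(X_0\notin B,\ X_t\in B)=\mathbb P(X_0\in B,\ X_t\notin B).$$
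By (10) and (11),
$$\tfrac12e^{-N\delta/\beta}\,\pi_N(B^*)\le(t/k)\,Ce^{-cN}.$$
Hence $\pi_N(B^*)\to0$.

By (8) and continuity of $\Phi$, every weak limit point of $\pi_N$ is $\Phi$-invariant. By (T1), it is supported on $\{x^*\}\cup\Gamma$. We have just shown that it gives no mass to $x^*$. So $\pi_N$ converges to the uniform law on $\Gamma$.

Let $\bar y\ge1/T$ be the average of the corresponding periodic solution. By (9), (7) and (2),
$$\lim_N\mathrm{gap}_N=\frac1{|\Gamma|}\sum_{x\in\Gamma}\ell(x)\ \ge\ -\beta\,\bar y\sum_jh_j\ \ge\ \frac\beta T.$$

Finally, divide all rewards by $2m(m+1)$ and add $1/2$. This puts them in $[0,1]$ and preserves indexability and the index order. Theorem 1 follows with
$$\gamma=\frac{\beta}{2m(m+1)T}.\qquad∎$$

## 7. Scope

The constants $d$ and $m$ are enormous, and I have not tried to reduce them. The theorems concern discrete time and do not cover the continuous-time model of [2].

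The instances in Theorem 1 have a singular fixed point. For nonsingular instances, Theorem 2 shows that the attractor hypothesis of [4] is undecidable. I do not know whether asymptotic optimality itself is decidable on that subclass.
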